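\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Reconstructing subvarieties from Hodge classes of small self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

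\begin{document}
\begin{abstract}
Let $X$ be a smooth hypersurface of degree $d$ in $\bP^{2k+1}(\bC)$. The class of a $k$-dimensional subvariety of $X$ of bounded degree has self-intersection of order $d^k$. We prove the converse when $d$ is large and $X$ is uniformly transverse in the sense of Donaldson, that is, stays at a fixed distance from the discriminant: every integral Hodge class whose primitive part has self-intersection $O(d^k)$ is an integral combination of a linear section and of subvarieties of bounded degree. Thus the integral Hodge conjecture holds for these classes. In particular, a Hodge class with the degree and self-intersection of a $k$-plane is the class of a $k$-plane. For such hypersurfaces, this extends a theorem of Griffiths and Harris from surfaces to every even dimension.
\end{abstract}
\maketitle

\section{Introduction}
The Hodge conjecture asks us to produce subvarieties out of a cohomology class. For a smooth surface in $\bP^3$, Griffiths and Harris \cite[Theorem 4.b.26]{GH} showed that two integers already say much about the outcome: an integral $(1,1)$ class with the degree and self-intersection of a curve of small degree is effective. In higher dimension there is no Lefschetz theorem to supply a cycle, and the analogous statement contains a case of the Hodge conjecture.

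The closest earlier work uses the artinian Gorenstein ideal of a Hodge class. Movasati and Sert\"oz \cite{MS}, and Cifani, Pirola and Schlesinger \cite{CPS}, study when the equations of a given subvariety can be recovered from this ideal. Otwinowska \cite{Otw} proves that a class on a hypersurface of large degree $d$ in $\bP^{2k+1}$ is algebraic if its Hodge locus has codimension $O(d^k)$. There one must know beforehand that the class remains Hodge on a very large family.

Let $X\subset\bP^{2k+1}$ be a smooth hypersurface of degree $d$, with hyperplane class $h$. For an integral Hodge class $\gamma\in H^{2k}(X,\bZ)$ put
$$N(\gamma)=(-1)^k\Big(\gamma^2-\frac{(\gamma\cdot h^k)^2}{d}\Big).$$
This is the square of the Hodge norm of the primitive part of $\gamma$. For a $k$-plane it equals $(d-1)^{k+1}/d$. Two questions arise:
\begin{enumerate}
\item is $\gamma$ algebraic whenever $N(\gamma)=O(d^k)$?
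\item is $\gamma$ effective whenever it has the degree and self-intersection of a subvariety of small degree?
\end{enumerate}

We answer both for hypersurfaces that are smooth in a quantitative sense. Give $\cO(d)$ the Fubini--Study metric, and measure lengths with its curvature form $\omega$. Following Donaldson \cite{Don}, call $X$ {\em $\eta$-transverse} if it has an equation $F$ such that
\begin{equation}\label{transv}
|F|\le 1\quad\text{and}\quad |F|+|\nabla F|\ge\eta\quad\text{everywhere.}
\end{equation}
Up to constants depending only on $k$, this says that $F$ is at distance at least $\eta$ from the discriminant in the sup norm. Donaldson proved that, for some $\eta>0$, such hypersurfaces exist in every large degree.

\begin{thm}\label{main}
Given $k\geq1$ and $\eta,B>0$, there is $d_0$ with the following property. Let $X\subset\bP^{2k+1}$ be $\eta$-transverse of degree $d\ge d_0$, and let $\gamma\in H^{2k}(X,\bZ)$ be a Hodge class with $N(\gamma)\le Bd^k$. Then
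$$\gamma=m_0h^k+\sum_j m_j[Z_j],$$
where the coefficients are integers, the $Z_j$ are distinct irreducible $k$-dimensional subvarieties of $X$, and $\sum_j m_j^2\deg Z_j\le B$. Moreover $N(\gamma)/d^k=\sum_j m_j^2\deg Z_j+O(1/d)$.
\end{thm}

\begin{thm}\label{numerical}
Given $k,\eta,e$, let $X\subset\bP^{2k+1}$ be $\eta$-transverse of sufficiently large degree $d$. Suppose an integral Hodge class $\gamma$ on $X$ has the same degree and self-intersection as a reduced subscheme of pure dimension $k$ and degree $e$ of some smooth hypersurface of degree $d$. Then $\gamma$ is the class of a reduced subscheme of $X$ of degree $e$.
\end{thm}

For example, on an $\eta$-transverse fourfold of large degree, an integral Hodge class with $\gamma\cdot h^2=1$ and $\gamma^2=d^2-3d+3$ is the class of a plane. Theorem \ref{main} also gives the sharp inequality $N(\gamma)\ge(d-1)^{k+1}/d$ for integral Hodge classes outside $\bZ h^k$. Equality holds only for $k$-planes, up to sign and modulo $h^k$.

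Transversality is a real restriction, and we do not know whether it can be dropped. For instance, no fixed $\eta$ works for the Fermat hypersurfaces. Our value of $d_0$ is not effective.

The proof starts from integrality. The hypersurface consists of about $d^{2k+1}$ pieces of bounded geometry, and each nonzero local period of $\gamma$ costs a definite amount of Hodge norm. So $\gamma$ is carried by $O(d^k)$ pieces. The Hodge condition forces these pieces to gather along an algebraic variety, a picture reminiscent of Taubes' theorem \cite{Tau}. We then construct what would be the trace map of the cycle, if the cycle existed, and show that it comes from a cycle lying very close to $X$. Finally we show that a positive distance to $X$ can always be decreased.

Section \ref{2} contains the analytic tools. We localize integral classes in Section \ref{3}, and study the support of a Hodge class in Section \ref{4}. The trace is constructed in Section \ref{5} and used in Section \ref{6} to narrow the support. Section \ref{7} produces the cycle, and Section \ref{8} completes the proofs of both theorems.

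\section{Preliminaries}\label{2}
We put $m=2k+1$, $V=\bC^{m+1}$, $\bP=\bP(V)$, $L=\cO(d)$ and $\omega=i\partial\db\log|z|^{2d}$. Thus $\bP$ has diameter of order $\sqrt d$. The letters $c,C$ denote positive constants independent of $d$. We write $\dd$ for the exterior derivative.

By (\ref{transv}) and Cauchy's estimates, all derivatives of $F$ are bounded. So $X$ has bounded geometry, and has a tubular neighbourhood of fixed radius with retraction $\pi$.

A {\em model} is an entire function on $\bC^m$ that satisfies (\ref{transv}) for the hermitian metric $e^{-|z|^2}$. Models form a compact set, on which translations act. As $d\to\infty$, the equations $F$, read in rescaled affine charts around arbitrary points, have subsequences converging to models (compare \cite{Moh}).

\begin{lem}\label{model}
Let $F$ be a model and $\Pi$ an affine $k$-plane.
\begin{enumerate}
\item If $F$ vanishes on $\Pi$, its $k+1$ normal derivatives are linearly independent on $\Pi$.
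\item The pairs $(b,v)\in\bC\times\bC^m$ such that $bF+\nabla_vF=0$ on $\Pi$ form a space of dimension at most $k+1$.
\item Call a plane {\em special} if the values of $(F,\partial F)$ on it span a space of dimension at most $k+1$. The special planes parallel to $\Pi$ form a discrete set.
\end{enumerate}
\end{lem}
\begin{proof}
On a closed analytic set of positive dimension, no holomorphic function $\psi$ has absolute value comparable to $e^{|z|^2/2}$, since $1/\psi$ would violate the maximum principle. Call this fact $(*)$.

(1) Otherwise $k$ of the normal derivatives form a vector $g$ of size comparable to $e^{|z|^2/2}$ on $\Pi$. A fibre of $[g]:\Pi\to\bP^{k-1}$ then contradicts $(*)$.

(2) If $F$ vanishes on $\Pi$, then $v$ is tangent to $\Pi$ by (1). If not, $v$ determines $b$, and applying $\db$ along $\Pi$ shows that $v$ is orthogonal to $\Pi$.

(3) Choose orthogonal coordinates in which the planes are $\Pi_y=\bC^k\times\{y\}$. Let $\Pi_y$ be special, with $F\not\equiv0$ on it. The relations $bF+\partial_vF=0$ on $\Pi_y$ form a space of dimension at least $k+1$, so one of them has $v$ normal and nonzero. It follows that the norm of $F$ cannot tend to zero on larger and larger balls of $\Pi_y$: a limit of translates would contradict (1).

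This has two consequences. First, $F$ has a zero on $\Pi_y$, since otherwise it is the exponential of a quadratic polynomial there. Second, $v$ is normal in every relation, because $\nabla_vF=-(b+\bar z\cdot v)F$ has bounded norm. Hence $\partial_yF=b(y)F$ on $\Pi_y$.

Now let $Y$ be an irreducible analytic set of positive dimension consisting of special planes. By (1), $F\not\equiv0$ on $\bC^k\times Y$, so $F=f(x)\psi(y)$ there. At a zero of $f$ both $F$ and $\partial_yF$ vanish. Then (\ref{transv}) shows that $\psi$ contradicts $(*)$.
\end{proof}

A {\em weight} is a Lipschitz function $\Phi$ on $\bP$ with $i\partial\db\Phi\ge-\omega/8$. For $p\in\bP$, let $\rho_p$ be a small multiple of $-d\sin^2(\text{angle to }p)$. It is smooth, comparable to $-\dist(\cdot,p)^2$, and $|i\partial\db\rho_p|\le\omega/8$.

Let $\varphi=\Phi+t\rho_p$ with $0\le t\le1$, and put $\|v\|_\varphi^2=\int|v|^2e^{-2\varphi}$. H\"ormander's theorem \cite{Hor} solves $\db$ for $(0,q)$-forms with values in $\Omega^l\otimes L^j$, where $q,j\ge1$, with a uniform bound in this norm. This holds on $\bP$ and on its Stein open subsets. We may smooth $\Phi$ by averaging over the unitary group near the identity. Interior elliptic estimates then bound all derivatives of the minimal solution. If $\Phi$ is $\tau$-Lipschitz, these pointwise bounds cost a factor $e^{C\tau}$ and a slight decrease of $t$.

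The next lemma is H\"ormander's Koszul argument \cite{Hor2}. The derivatives $\partial_iF$ are taken in the rescaled affine chart centred at $p$.

\begin{lem}\label{division}
Let $1\le r\le c\sqrt d$ and let $\varphi$ be smooth on $B(p,r)$. Suppose that for $1\le q\le m$ the sum of the $q$ smallest eigenvalues of $(j-1-q)\omega+2i\partial\db\varphi$ is at least $1/4$. Then every holomorphic section $P$ of $L^j$ on the ball can be written $A_0F+\sum A_i\partial_iF$, with $A_i$ holomorphic and $\|A_i\|_\varphi\le Cr^C\|P\|_\varphi$.
\end{lem}
\begin{proof}
By (\ref{transv}) the Koszul complex of $(F,\partial F)$ has a smooth contracting homotopy $\sigma$, with $\sigma$ and $\db\sigma$ bounded by $Cr^C$. The form $\sigma(\db\sigma)^qP$ has type $(0,q)$ and values in a sum of copies of $L^{j-1-q}$. The hypothesis is the condition for solving $\db$ with estimates on such forms. Correct them successively for $q=m,\dots,1$.
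\end{proof}

\section{Localization of integral classes}\label{3}
The tube over a class $\gamma\in H^{2k}(X,\bZ)\cong H_{2k}(X,\bZ)$ is a class in $H_m(\bP\setminus X,\bZ)$. It vanishes exactly when the primitive part of $\gamma$ does. If $\gamma$ is a Hodge class, Griffiths' theory \cite{Gri} says that
\begin{equation}\label{hodge}
\text{rational $m$-forms with a pole of order $\le k$ on $X$ have period $0$ on the tube.}
\end{equation}

\begin{prop}\label{local}
There is a uniformly separated finite set of points $p\in\bP$, each with an $m$-chain $\sigma_p\ni p$ and a closed $m$-form $u_p$ on $\bP\setminus X$, such that:
\begin{enumerate}
\item $\sigma_p$ and $u_p$ are supported in $B(p,C)$; the chain $\sigma_p$ has bounded volume and lies in $\{|F|\ge c\}$; and $Fu_p$ is smooth on $\bP$ with bounded derivatives;
\item for every integral class $\gamma$, the periods $n_p=n_p(\gamma)$ of the forms $u_p$ on its tube are integers, and $\Gamma=\sum n_p\sigma_p$ is a cycle representing the tube;
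\item if $\gamma$ is a Hodge class, then $\sum n_p^2\le CN(\gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be the complement of a tubular neighbourhood of $X$ of small fixed radius. We claim that for $j<m$, a relative $j$-cycle of $(M,\partial M)$ in $B(p,r)$ bounds in $B(p,r')$, where $r'$ depends only on $r$.

The function $g=-\log|F|^2+\rho_p$ is a strictly plurisubharmonic exhaustion of $\bP\setminus X$. After a small perturbation, its critical points have index at most $m$. So $Y=\{g\ge-A\}\cup X$ is obtained from $X$, up to homotopy, by attaching cells of dimension at least $m$, and $H_j(Y,X)=0$. For $A=Cr^2$ the set $Y$ contains $B(p,r)$. Since $|F|\ge c$ on $M$, the set $Y\cap M$ lies in a ball of bounded radius. The claim follows by excision.

A manifold with boundary of bounded geometry has a uniformly bilipschitz triangulation \cite{Bow}. Choose one for $M$. By the claim and induction on $j<m$, we find maps $H:C_j(M,\partial M;\bZ)\to C_{j+1}(M,\partial M;\bZ)$ with $\partial H+H\partial=1$ that move supports a bounded distance. Only finitely many combinatorial situations occur, so their coefficients can be taken bounded. For an interior $m$-simplex $\Delta_p$ with barycentre $p$, the chain
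$$\Delta_p'=\Delta_p-H\partial\Delta_p$$
is then an integral relative cycle of bounded size.

Let $\sigma_p$ be the cell dual to $\Delta_p$, and let $n_p$ be the intersection number of the tube with $\Delta'_p$. If a cocycle $b$ is Poincar\'e dual to the tube, the cochain $(n_p)$ is $b-bH\partial$, which is cohomologous to $b$. So $\Gamma$ represents the tube.

Up to sign, $n_p$ is the period of $\gamma$ on the cycle $\pi(\partial\Delta'_p)$. This cycle lies in a ball, so $h^k$ has period zero on it. Let $\alpha$ be the harmonic form of the primitive part of $\gamma$. Elliptic estimates give $n_p^2\le C\int_{X\cap B(p,C)}|\alpha|^2$. Summing over $p$ gives (3), by the Hodge--Riemann relations.

Finally let $\beta$ be a closed form on $X$, dual to $\pi(\partial\Delta'_p)$, with bounded support and derivatives. Let $f$ be $F$ in a local frame, and $\chi$ a cut-off equal to $1$ near $X$. The differential of $\pm(2\pi i)^{-1}\chi\,(\dd f/f)\wedge\pi^*\beta$ is a smooth closed $(m+1)$-form with compact support in a ball. As $m+1<2m$, it has a compactly supported primitive. Subtracting this primitive gives $u_p$.
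\end{proof}

\begin{lem}\label{peak}
For every $\tau$-Lipschitz weight $\Phi$, the form $u_p$ is cohomologous to a rational form $P/F^{m+1}$ with $|P|\le Ce^{C\tau}\exp(\Phi-\Phi(p)+\rho_p/2)$.
\end{lem}
\begin{proof}
Let $u$ be closed, with $F^ju$ smooth. The component of $F^ju$ of highest antiholomorphic degree $q$ is $\db$-closed. If $q>0$, write it as $\db v$, using the weight $\Phi+\rho_p$, and replace $u$ by $u-\dd(v/F^j)$. This lowers $q$ and raises $j$ by one. Repeat $m$ times.
\end{proof}

\section{The support of a Hodge class}\label{4}
From now on we consider a sequence of pairs $(X,\gamma)$ as in Theorem \ref{main}, with $d\to\infty$. We omit the index and pass to subsequences freely. Put
$$S=\{p: n_p\ne0\},\qquad \mu(p,t)=\sum_{p'\in S}n_{p'}^2\,e^{-\dist(p,p')/t}.$$
The Hodge condition gives a maximum principle on $S$.

\begin{lem}\label{barrier}
There is a constant $K_0$ with the following property. Let $\Phi$ be a smooth $\tau$-Lipschitz weight, $\tau\geq1$, whose maximum on $S$ is attained at $p$. Suppose the $k$-th smallest eigenvalue of $i\partial\db\Phi$ is at least $K_0$ on $B(p,r)$, where $r\le c\sqrt d$. Then $r^2\le C(\tau+\log\mu(p,1))$.
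\end{lem}
\begin{proof}
Take $P$ as in Lemma \ref{peak}. Lemma \ref{division} applies to $\varphi=\Phi+\rho_p/4$ for every $j\ge k+1$. Indeed $j-1-q\ge1$ if $q<k$, and for $q\ge k$ we use the large eigenvalue. So Griffiths' reduction of the pole order gives
$$P/F^{m+1}=P'/F^k+\dd\beta\quad\text{on }B(p,3r/4).$$
Here $P'$ is holomorphic, and $P'$ and $F^m\beta$ are bounded by $Ce^{C(\tau+r)}e^{\varphi-\Phi(p)}$.

Let $\chi$ be a cut-off in this ball, equal to $1$ on $B(p,r/2)$. Solve $\db w=\db(\chi P')$ on $\bP$ with weight $\Phi+\rho_p/8$. Then (\ref{hodge}) applies to $(\chi P'-w)/F^k$, so
$$n_p=\int_\Gamma (1-\chi)P/F^{m+1}-\dd\chi\wedge\beta+w/F^k .$$
On $\Gamma$ each term is bounded by $Ce^{C\tau-cr^2}\exp(\Phi-\Phi(p)+\rho_p/16)$. Since $\Phi\le\Phi(p)+C\tau$ on $\Gamma$, we obtain $1\le|n_p|\le Ce^{C\tau-cr^2}\mu(p,1)$.
\end{proof}

The next proof is a real version of Demailly's mass concentration \cite{Dem}.

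\begin{prop}\label{content}
Let $1\le r\le t\le c\sqrt d$. Let $f$ be smooth on $\bP$, with $i\partial\db f\ge-\omega/t^2$ and with $t^2f$ $\tau$-Lipschitz. Let $p\in S$ satisfy $f(p)\ge\max_Sf-1/2$. If $r^2\ge C(\tau+t+\log\mu(p,t))$, then every cover of
$$S'=S\cap B(p,t)\cap\{f\ge f(p)-1\}$$
by balls of radii $r_i\ge r$ satisfies $\sum r_i^{2k}\ge ct^{2k}$.
\end{prop}
\begin{proof}
Suppose $\sum r_i^{2k}\le\epsilon t^{2k}$, and work in the chart centred at $p$. Each coordinate projection to $\bC^k$ maps the $r$-neighbourhood of $S'$ to a set $W$ of measure $O(\epsilon t^{2k})$. Choose a smooth function $g>0$ on the ball of radius $Ct$ in $\bC^k$, with $g\ge1$ on $W$ and $\int g=O(\epsilon t^{2k})$.

The real Monge--Amp\`ere equation $\det D^2\psi=g$, with zero boundary values, has a smooth convex solution \cite{CNS}. Alexandrov's estimate gives $|\psi|\le C\epsilon^{1/2k}t^2$, and the inequality of the means gives $\Delta\psi\ge2k$ on $W$.

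Every $k$-dimensional complex subspace projects with bounded inverse onto some coordinate $\bC^k$. So a large fixed multiple of the sum of the functions $\psi$ has $k$-th eigenvalue at least $K_0+1$ on the $r$-neighbourhood of $S'$. Cut it off outside $B(p,2t)$, and call the result $\Psi$. By convexity, if $\epsilon$ is small then $\Psi/t^2$ and the negative part of $i\partial\db\Psi$ are small.

Let $\chi$ be a bump function in $B(p,t)$ with $\chi(p)=1$. For a small constant $c$, the function $\Phi=ct^2(f+\chi)+\Psi$ is a weight. If $\epsilon$ is small enough, its maximum on $S$ is attained in $S'$. This contradicts Lemma \ref{barrier}.
\end{proof}

Let $p\in S$ and $s\to\infty$, with $s=o(\sqrt d)$. Rescale the chart centred at $p$ by $1/s$. A subsequence of the sets $S$ converges to a closed set $E\subset\bC^m$, the {\em blow-up} at $(p,s)$. The dimension count below follows Colding--Minicozzi \cite{CM} and Li \cite{Li}.

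\begin{lem}\label{blowup}
Suppose $\mu(p,\lambda s)=O(s^{2k})$ for each fixed $\lambda$, and that the Hausdorff measure of $E$ satisfies $\cH^{2k}(E\cap B(0,\lambda))\le C\lambda^{2k}$ for $\lambda\ge1$. Then $E$ is an algebraic variety of pure dimension $k$.
\end{lem}
\begin{proof}
Let $f$ be a function on $\bC^m$ that tends to $-\infty$ at infinity, is smooth where finite, and satisfies $i\partial\db f\ge-\omega/t^2$. Let $z$ be a maximum point of $f$ on $E$. Applying Proposition \ref{content} to a smooth truncation of $f$, we get
\begin{equation}\label{mv}
\cH^{2k}\big(E\cap B(z,2t)\cap\{f\ge f(z)-2\}\big)\ge ct^{2k}.
\end{equation}

Let $n$ be the dimension of the space of restrictions to $E$ of polynomials of degree at most $e$. Give it the norm $\int_E|P|^2e^{-|z|^2/t^2}\dd\cH^{2k}$, and let $b=\sum|P_i|^2e^{-|z|^2/t^2}$ for an orthonormal basis. Then $\int b=n$. Applying (\ref{mv}) to $f=\log|P|^2-|z|^2/t^2$ gives $b\le Ct^{-2k}$ on $E$.

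The Gram determinant of a fixed basis is $O(t^{2(e+k)n})$. Its logarithmic derivative with respect to $\log t$ is $2\int b\,|z|^2/t^2$. So for some $t\ge1$ we have $\int b\,|z|^2/t^2\le(e+k+1)n$. Half of the mass of $b$ then lies in a ball of radius $Ct\sqrt e$, and therefore $n\le Ce^k$. Hence the Zariski closure $Z$ of $E$ has dimension at most $k$.

By (\ref{mv}), $E$ has positive measure near each of its points, so $Z$ has pure dimension $k$. If $E\ne Z$, then $E$ has a boundary point in the smooth locus of $Z$. Take $w\in Z\setminus E$ close to it, and $f=-|\cdot-w|^2/t^2$ with $t\to0$. The set in (\ref{mv}) lies in a shell of thickness $O(t^2)$ transverse to $Z$. Its measure is $O(t^{2k+1})$, a contradiction.
\end{proof}

\begin{prop}\label{density}
We have $\mu(p,t)\ge ct^{2k}$ for all $p\in S$ and $1\le t\le c\sqrt d$.
\end{prop}
\begin{proof}
Let $\theta$ be the minimum of $\mu(p,t)/t^{2k}$, attained at $(p,t)$. For $r$-separated points $p_1,\dots,p_n\in S$ we have
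\begin{equation}\label{cover}
n\theta r^{2k}\le\sum_i\mu(p_i,r)\le C\sum_{p'}n_{p'}^2\,e^{-\dist(p',\{p_1,\dots,p_n\})/2r}.
\end{equation}
Suppose $\theta\to0$, so that $t\to\infty$. By (\ref{cover}), Lemma \ref{blowup} applies at $(p',s)$ whenever $\mu(p',\lambda s)\le C\theta(\lambda s)^{2k}$ for all fixed $\lambda\ge1$.

Take $s=t^{2/3}$, and consider the measure of mass $\theta t^{2k}$ that defines $\mu(p,t)$. Call a point heavy if some ball of radius $r\ge s$ around it has mass greater than $A\theta r^{2k}$. By Vitali's lemma, the heavy points are covered by balls with $\sum r_i^{2k}\le Ct^{2k}/A$. For $A$ large, Proposition \ref{content} with $f=0$ gives a point $p'\in S\cap B(p,t)$ that is not heavy. The blow-up $E$ at $(p',s)$ is therefore algebraic.

Choose linear coordinates $(x,y)\in\bC^k\times\bC^{k+1}$ and a box in which $E$ is a graph over the $x$-factor, staying away from the top and bottom. Let $S'$ be the part of $S$ in the corresponding box of size $s$. Extend $x$ to a Lipschitz map on $\bP$, and push forward the measure defining $\mu(p',s)$. By the maximal inequality, there is $x_1$ in the middle half of the base such that every ball $B(x_1,r)$ has mass at most $C\theta r^{2k}$. By (\ref{cover}), for $1\le r\le cs$ the part of $S'$ over $B(x_1,r)$ is covered by $C$ balls of radius $r$.

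Let $r$ be the distance from $x_1$ to $x(S')$. Then $r=o(s)$, and $r\to\infty$ because $n_{p''}^2\ge1$ for $p''\in S$ while $\theta\to0$. Blow up at scale $r$ at a point realizing this distance. The limit is algebraic of pure dimension $k$, and bounded over bounded subsets of $\bC^k$. So it projects onto $\bC^k$. But its projection misses a unit ball, a contradiction.
\end{proof}

\begin{prop}\label{global}
There are unitary coordinates $(x,y)\in\bC^{k+1}\times\bC^{k+1}$ on $V$, and forms $Q_i(x,y_i)$, $0\le i\le k$, of a fixed degree $e$, monic in $y_i$ and with bounded coefficients, such that $\Gamma\subset U(d^{-1/8})$. Here
$$U(\varrho)=\{\,|Q_i(x,y_i)|<\varrho|x|^e\text{ for all }i\,\}.$$
\end{prop}
\begin{proof}
Let $r=d^{1/3}$. By Propositions \ref{local} and \ref{density} and by (\ref{cover}), a maximal $r$-separated subset $S_0\subset S$ has $O(d^k/r^{2k})$ points. For a form $Q$ of degree $e$ put $I(Q)=(r^{2k}/d^k)\sum_{S_0}|Q|^2$.

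Suppose $Q$ has norm one and $\varsigma=\max_S|Q|\ge cd^{-1/7}$. Apply Proposition \ref{content} to $f=\frac12\log(|Q|^2+\varsigma^2/100)$, with $t^2$ of order $d/e$. This is allowed because $\tau=O(d^{9/14})=o(r^2)$. We get $\varsigma^2\le Ce^kI(Q)$, with $C$ independent of $e$.

This inequality holds on the span of the eigenvectors of $I$ with eigenvalue at least $d^{-2/7}$. It bounds each evaluation on that span, and summing over $S_0$ shows that the span has dimension $O(e^k)$. On its orthogonal complement we get $\max_S|Q|=O(d^{-1/7})\|Q\|$.

Fix $e$ large, and let the complements converge. The limit has codimension $O(e^k)$, so its base locus has dimension at most $k$. Choose $k+1$ of its members that define a complete intersection disjoint from $\{x=0\}$, and nearby members of the complements. The quotient by the latter is a finite free $\bC[x]$-module with bounded structure constants. Take for $Q_i$ the characteristic polynomial of $y_i$ on it.
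\end{proof}

\section{The trace of a Hodge class}\label{5}
Let $a\ge\log d$ be a sequence of real numbers, called the {\em scale}. A quantity is {\em moderate} if it is $O(e^{Ca})$ for some $C$, and {\em negligible} if it is $O(e^{-Ca})$ for every $C$. For forms we ask this of each derivative. We write $\approx$ for equality up to a negligible error.

In this section $\Gamma$ may be any real cycle representing the tube over $\gamma$, provided its mass and $\sup_\Gamma1/|F|$ are moderate. Let $\Phi\ge0$ be a weight with moderate Lipschitz constant that vanishes on $\Gamma$. A form is {\em admissible} if it is defined and moderate on $\{\Phi<b\}$ for some $b\gg a$. If $\Gamma\subset U(\varrho)$, the basic example is
\begin{equation}\label{phi0}
\Phi_0=cd\,\log^+\big(\max\nolimits_i|Q_i|/\varrho|z|^e\big).
\end{equation}

A form of type $(l,q)$ and {\em level} $j$ is a $(0,q)$-form on $\bP$ with values in $\Lambda^lV^*\otimes\cO(jd-l)$. We view it as a homogeneous form on the cone $V\setminus0$. We measure such forms in the {\em moving frame} made of $\vartheta=\partial\log|z|^{2d}$ and a unitary coframe of $\bP$. In this frame $\dd$ and $\dd F$ have bounded coefficients. Let $\cE$ be the Euler field, and put
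$$D=\dd-\dd F\wedge,\qquad \cR(\alpha)=(j-1)!\,\iota_\cE\alpha/F^j\quad(j\ge1).$$
Then $\cR(\alpha)$ is a form on $\bP\setminus X$, and Cartan's formula gives $\dd\cR=-\cR D$.

\begin{lem}\label{Lambda}
There is a linear form $\Lambda$ on admissible forms of degree $m+1$ and of bounded positive levels, bounded by a moderate multiple of a fixed $C^n$ norm, such that:
\begin{enumerate}
\item $\Lambda(D\beta)\approx0$ for $\beta$ admissible of positive level;
\item $\Lambda(\alpha)\approx\int_\Gamma\cR(\alpha)$ if $D\alpha\approx0$;
\item $\Lambda(\alpha)=0$ if $\alpha$ has type $(l,q)$ and level $j\le k-q$.
\end{enumerate}
\end{lem}
\begin{proof}
Smooth $\Phi$. In positive levels, let $G=\db^*\Box^{-1}$ for the norm $\|\cdot\|_\Phi$, and let $\Pi_0$ be the projection onto holomorphic forms. Put $D'=D-\db$ and $H=G\sum_n(-D'G)^n$. Then
$$\Pi=1-DH-HD=\Pi_0\sum\nolimits_n(-D'G)^n$$
commutes with $D$. It sends a form of type $(l,q)$ and level $j$ to holomorphic forms of level at most $j+q$. Both $H$ and $\Pi$ have moderate bounds in weighted Sobolev norms.

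Let $\chi$ be a cut-off in $\{\Phi<b\}$, equal to $1$ on $\{\Phi<b/2\}$, and set $\Lambda(\alpha)=\int_\Gamma\cR(\Pi\chi\alpha)$. Terms containing $\dd\chi$ have negligible weighted norm. This gives (1) and (2), and shows that the choice of $b$ is immaterial. Assertion (3) is (\ref{hodge}).
\end{proof}

We now project to the base $\bP^k$ with coordinates $x$, assuming that $\{\Phi<b\}$ stays away from $\{x=0\}$. A form is {\em horizontal} if it contains no $\dd\bar y_i$ and its coefficients are holomorphic in $y$. Horizontal forms are preserved by $D$ and have $q\le k$. Put $\Omega=\iota_\cE(\dd x_0\wedge\dots\wedge \dd x_k)$.

A {\em test function at $x$} is a moderate holomorphic function on an open set $W$ of the fibre. We require that, over some ball around $x$ of radius at least $e^{-Ca}$, the set $\{\Phi<b\}$ lies in the product of this ball with $W$.

\begin{lem}\label{trace}
There are linear maps $T_x$ of moderate norm, from test functions at $x$ to $\Lambda^{k+1}V$, such that for every admissible horizontal form $\beta=\beta'\wedge\bar\Omega$ of type $(k+1,k)$ and level $0$,
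$$\Lambda(\dd F\wedge\beta)\approx\int T(\beta):=\int_{\bP^k}T_x(\beta')\,\Omega\wedge\bar\Omega .$$
Up to negligible errors they have the following properties.
\begin{enumerate}
\item If $f$ is holomorphic in $(x,y)$, then $T_x(f)$ is holomorphic in $x$. If $f$ is a homogeneous polynomial, so is $T_x(f)$, of the same degree.
\item $\sum_i\iota_{\dd z_i}T_x(f\,\partial_iF)=0$ for test functions $f$ with values in $L^{-1}$.
\item $\sum_i\iota_{\dd z_i}T_x(\partial_if)=\sum_l\iota_{\dd x_l}\partial_{x_l}T_x(f)$ for homogeneous polynomials $f$.
\end{enumerate}
\end{lem}
\begin{proof}
For $f$ holomorphic and $e\in\Lambda^{k+1}V^*$, the map $\phi\mapsto\Lambda(\dd F\wedge\phi(x)fe\wedge\bar\Omega)$ is a distribution on the base. Apply Lemma \ref{Lambda}(1) to $\dd F\wedge\beta$, with $\beta$ horizontal of level $0$ and type $(k+1,k-1)$. The term $\dd F\wedge\partial\beta$ is killed by Lemma \ref{Lambda}(3). So the distribution has negligible $\db$, and differs negligibly from a holomorphic function.

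Define $\langle T_x(f),e\rangle$ by testing it against a radial bump of mass one centred at $x$. This gives (1). The integral formula follows by a partition of unity and Fourier expansion in $x$. Assertion (2) is the identity $\dd F\wedge \dd F=0$. If $\beta$ is horizontal of type $(k,k)$, then $\db\beta=0$, so $\Lambda(\dd F\wedge\partial\beta)\approx0$. Integration by parts on $\bP^k$ gives (3).
\end{proof}

A $k$-dimensional variety $Z\subset X$ with sheets $y_j(x)$ gives a solution of (1)--(3), its trace
$$T^Z_x(f)=\sum_jf(x,y_j(x))\,\tau_j(x).$$
Here $\tau_j$ is the tangent polyvector of the cone over $Z$, normalized to project to $\partial_{x_0}\wedge\dots\wedge\partial_{x_k}$. Our aim is to show that $T$ is a combination of such traces. The next lemma, a variant of a computation of Carlson and Griffiths \cite{CG}, recovers the periods from $T$.

\begin{lem}\label{reduce}
Let $U\supset\{\Phi<b\}$ be open. Suppose that, over every base ball of some radius $r'\ge e^{-Ca}$, the components of $U$ have diameter at most $r$, where $1\le r^2=O(a)$. Let $\alpha$ be a moderate holomorphic form on $U$ of type $(m+1,0)$ and bounded positive level. Then
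$$\alpha=\dd F\wedge\beta+D\beta',$$
with $\beta$ of level $0$ and $\beta'$ of positive levels, both horizontal and moderate. If $\beta_k$ is the component of $\beta$ of type $(k+1,k)$, then $\int_\Gamma\cR(\alpha)\approx\int T(\beta_k)$. If $r'=1$, then $\beta$ is bounded pointwise by $e^{Cr^2}$ times finitely many derivatives of $\alpha$.
\end{lem}
\begin{proof}
Lemma \ref{division}, with $j=0$ and $\varphi=C\dist^2$, gives on each component a holomorphic vector field $\zeta$ of level $-1$ with $\zeta(F)=1$, of size $e^{Cr^2}$. Glue these fields by a partition of unity in $x$.

The part $\alpha_j$ of highest level of a $D$-closed horizontal form satisfies $\dd F\wedge\alpha_j=0$. Hence $\alpha_j=\dd F\wedge\iota_\zeta\alpha_j$. If $j\ge2$, adding $D\iota_\zeta\alpha_j$ lowers the level. When $j=1$ we have found $\beta$. The formula for the period follows from Lemmas \ref{Lambda} and \ref{trace}.
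\end{proof}

\section{Tubes of bounded width}\label{6}
We return to the cycle $\Gamma$ of Proposition \ref{local}. With $e$ as in Proposition \ref{global}, put
$$\varrho=d^{-1/8},\qquad \epsilon=\frac1{160e},\qquad r_0=d^{1/2-10\epsilon},\qquad a=d^{1-10\epsilon}.$$
The components of $U(\varrho^{1/2})$ over unit balls have diameter $O(r_0)$. We use the chart $x_0=1$, with coordinates multiplied by $\sqrt d$, and restrict to $|x|\le\sqrt d$.

Call $x$ {\em $A$-typical} if, for every $r\ge1$, the sum of the $n_p^2$ over the ball $B(x,r)$ of the base is at most $Ar^{2k}$. By the maximal inequality, all but a fraction $O(1/A)$ of the points are $A$-typical.

\begin{defn}
A {\em system of tubes} of size $(s,t,b)$ consists of a cube $\square$ of side $t$ in the base, finitely many polynomial maps $g_j$ of degree at most $2/\epsilon$, and a weight $\Phi\ge\Phi_0$ that vanishes on $\Gamma$. Let $\cB$ be the ball of radius $10kt$ concentric with $\square$, and put
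$$\cT_j(r)=\{x\in\cB,\ |y-g_j(x)|<r\}.$$
We require that the $g_j$ have bounded slope on $\cB$, that the $\cT_j(4s)$ are disjoint, and that over $\cB$
$$\Gamma\subset\bigcup\cT_j(s),\qquad\{\Phi<b\}\subset\bigcup\cT_j(2s).$$
\end{defn}

All our systems will satisfy
\begin{equation}\label{range}
1\le s\le Cr_0,\qquad t\ge d^{1/2-2\epsilon},\qquad b\ge d^{1-5\epsilon}.
\end{equation}
Thus $s^2\ll a\ll t^2$ and $a\ll b$. A moderate form on one tube, with Gaussian decay in $x$ around an interior point, becomes admissible when cut off and extended by zero, and the resulting errors are negligible.

\begin{prop}\label{bounded}
There is a system of tubes satisfying (\ref{range}) with $s$ and the number of tubes bounded.
\end{prop}

We need two lemmas. The first deals with the fact that the moving frame is not holomorphic.

\begin{lem}\label{poly}
Let $K\to\infty$, and let $\Theta(\xi)=\sum_{|\alpha|\le n}\bar\xi^\alpha A_\alpha(\xi)$, with $n$ fixed and $A_\alpha$ holomorphic on a ball with values in a Hilbert space. Suppose $\int\|\Theta\|\le e^{CK}$. For every $C'$, a subsequence of $\max(K^{-1}\log\|\Theta\|,-C')$ converges almost everywhere to a plurisubharmonic function $w$. Its upper limit along any points tending to $\xi$ is at most $w(\xi)$.
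\end{lem}
\begin{proof}
Interior estimates bound $A=(A_\alpha)$ locally by $e^{CK}$. So we may assume that $\max(K^{-1}\log\|A\|,-C')$ converges in $L^1_{\rm loc}$ to a plurisubharmonic $w$. Hartogs' lemma gives the upper bounds.

Fix $\kappa>0$. For $\xi$ outside a set of small measure, either $w(\xi)\le-C'+\kappa$, or $\|A(\xi)\|\ge e^{K(w(\xi)-\kappa)}$ and $\|A\|\le e^{2\kappa K}\|A(\xi)\|$ on a fixed ball around $\xi$. In the second case, the Taylor polynomial of degree $n$ of $\Theta$ at $\xi$ has a coefficient of norm at least $c\|A(\xi)\|$. On the ball of radius $r=e^{-3\kappa K}$ the remainder is $O(r^ne^{-\kappa K}\|A(\xi)\|)$. By Remez' inequality, $\|\Theta\|\ge r^ne^{-\kappa K/2}\|A(\xi)\|$ on all but a vanishing fraction of this ball. Averaging over $\xi$ and letting $\kappa\to0$ gives convergence in measure.
\end{proof}

\begin{lem}\label{multi}
Consider a system with $s\to\infty$ whose cube contains an $A$-typical point, with $A$ fixed. In a tube use the coordinates $\xi=(x-\text{centre})/t$ and $v=(y-g(x))/s$. Let $E$ be the limit of the part of $\Gamma$ in this tube, and let $E_\xi$ be its fibres.
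\begin{enumerate}
\item For every entire function $G(\xi,v)$, the function $h_G(\xi)=\max_{E_\xi}\re G$ is plurisubharmonic or identically $-\infty$.
\item Almost every $E_\xi$ is finite. If a fixed positive fraction of $\square$ is $A$-typical, then for some $\xi$ the fibres of all the tubes together have at most $CA$ points.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K=\lambda s^2$ with $\lambda$ fixed. Let $\Theta(x)$ be the functional $f\mapsto T_x(e^{KG}f)$ on the Bergman space of the ball $|v|<3$, written in the moving frame at $(x,g(x))$. We claim that, up to negligible errors,
\begin{align}
\|\Theta(x)\|&\le\sum_p|n_p|\exp\big(K\re G(p)+o(K)-c|x(p)-x|^2\big),\label{upper}\\
e^{K\re G(p)}&\le e^{Cs^2+o(K)}\int\|\Theta(x)\|\,e^{-c|x-x(p)|^2}.\label{lower}
\end{align}
Here $p$ ranges over the points of $S$ in the tube, and $C$ is independent of $\lambda$ and $G$. The point $x$ in (\ref{upper}) and the point $x(p)$ in (\ref{lower}) stay away from $\partial\cB$.

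For (\ref{upper}), a component of $T_x(e^{KG}f)$ is $\Lambda(e^{KG}\alpha)$, where $\alpha$ is $\db$-closed of type $(k+2,k)$ and level $1$. It is bounded, supported over $B(x,1)$, and satisfies $\dd F\wedge\alpha=0$. On the Stein tube, with a Gaussian weight in the base, solve
$$\db\beta_1=\alpha,\qquad\db\beta_{j+1}=\dd F\wedge\beta_j\quad(j<k).$$
The form $P=\dd F\wedge\beta_k$ is holomorphic, and bounded by $s^C$ times a Gaussian centred at $x$. The forms $\partial(e^{KG}\beta_j)$ are killed by Lemma \ref{Lambda}(3). So the other two parts of that lemma give $\Lambda(e^{KG}\alpha)\approx\int_\Gamma\cR(e^{KG}P)$, and (\ref{upper}) follows.

For (\ref{lower}), write $u_p=e^{KG}(e^{-KG}u_p)$. Run the proof of Lemma \ref{peak} on the tube, with a Gaussian weight, keeping the factor $e^{KG}$ outside. We get $n_p\approx\int_\Gamma\cR(e^{KG}\alpha)$, where $\alpha$ is holomorphic and
$$|\alpha|\le\exp\big(o(K)-K\re G(p)-c|x-x(p)|^2\big).$$
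Now apply Lemma \ref{reduce} with $r=Cs$, again keeping $e^{KG}$ outside, and use $|n_p|\ge1$.

In the chart, $\vartheta$ is a holomorphic form plus $\bar z\cdot \dd z/(1+|z|^2/d)$. Since $g$ has bounded degree, $\Theta$ has the form required in Lemma \ref{poly}, up to a bounded factor and a negligible error. The integral bound follows from (\ref{upper}) and the typical point. Let $w$ be the limit, for $C'$ large. A diagonal subsequence serves for a dense countable set of $G$ and all integers $\lambda,C'$. By (\ref{lower}),
$$h_G\le w+C/\lambda\quad\text{everywhere.}$$

By the maximal inequality and Fatou's lemma, almost every $\xi$ corresponds to a point $x$ that is $A'$-typical along a subsequence, for some $A'$. By Proposition \ref{density} and (\ref{cover}), Lemma \ref{blowup} applies at scale $s$ near the fibre of $x$. On the part of the blow-up coming from our tube, $v$ is bounded. So this part is a union of planes $v=v_i$, for a finite set $Y=\{v_i\}\subset E_\xi$. By (\ref{cover}) the sets $Y$ of all tubes together have at most $CA'$ points. Then (\ref{upper}) gives
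$$w(\xi)\le\max\big(\max\nolimits_Y\re G,\,-C'\big).$$
Letting $\lambda,C'\to\infty$, we get $h_G(\xi)\le\max_Y\re G$ for all $G$. Hence $E_\xi=Y$, which proves (2).

We also have $w\le\max(h_G,-C')$ almost everywhere, hence everywhere, because $h_G$ is upper semicontinuous. So $\max(h_G,-C')$ is a uniform limit of plurisubharmonic functions, which proves (1).
\end{proof}

The consequences of (1) are familiar from the theory of analytic multifunctions \cite{Aup}. Taking $G=0$ shows that $E$ is empty or meets every fibre. Taking $G=\pm e^{\phi(\xi)}\ell(v)$, with $\ell$ linear, shows that $|e^\phi|\operatorname{diam}E_\xi$ is plurisubharmonic for all polynomials $\phi$. So $\log\operatorname{diam}E_\xi$ is plurisubharmonic. If $E$ is nonempty, then either almost every fibre has at least two points, or $E$ is a graph $v(\xi)$. In the second case $v$ and all $\xi_lv$ are pluriharmonic, so $v$ is holomorphic.

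\begin{proof}[Proof of Proposition \ref{bounded}]
{\em The first system.} Choose a ball of radius $c\sqrt d$ on which the distinct roots of each $Q_i$ are holomorphic and never meet. Fix $A$ large. Well inside this ball choose a cube of side $t=d^{1/2-\epsilon}$, half of which is $A$-typical. Over $\cB$ the roots differ by $O(1)$ from their Taylor polynomials of degree $1/\epsilon$. By Harnack's inequality, each difference of two roots is bounded or has nearly constant absolute value there. Grouping nearby graphs, we get a system with $s$ of order $r_0$, $\Phi=\Phi_0$ and $b=d^{1-3\epsilon}$.

As long as $s\to\infty$, we can modify the system in one of two ways.

{\em Shrinking.} Suppose each $E$ is a holomorphic graph. Let $M$ be a large fixed integer and $\kappa=M^{-1/\epsilon}$. Divide $\square$ into cubes of side $t'=t/M$, and choose the one with the largest fraction of $A$-typical points. Let $\cB'$ be its ball. Over $2\cB'$, each $E$ is within $\kappa/2$ of a polynomial graph $v=v'(\xi)$ of degree $2/\epsilon$. Put $b'=b/M^3$. In the old tube of radius $2s$, replace $\Phi$ by its maximum with
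$$b'\Big(2\log\frac{|v-v'(\xi)|}{\kappa}-C\log M\,\frac{\dist(x,\cB')^2}{t'^2}\Big).$$
This function is less than $b$ on the boundary of the old tube. It is negative on $\Gamma$ and outside $2\cB'$. Its curvature is bounded below as required, because $b/t^2$ is small and never increases. We get a system of size $(\kappa s,t/M,b/M^3)$.

{\em Splitting.} Take $\xi$ whose fibres $\{v_i\}$ are finite, and $\kappa$ small compared with the distances between the $v_i$. The function $\sum_i\log|v-v_i|+C$ is at least $1$ outside the balls $B(v_i,2\kappa)$, for $C$ large. It is negative on $E$ over a small enough cube around $\xi$. The same gluing gives a system with one tube for each $v_i$, and changes $s,t,b$ by constant factors. Finitely many such cubes cover nearly all of $\square$, so we can keep a positive fraction of $A$-typical points.

We split once, to discard empty tubes. From then on we require every tube to meet $\Gamma$ over $\square$; both operations preserve this.

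For each $d$ separately, we now perform shrinking steps with the fixed ratios $(\kappa,1/M,1/M^3)$ for as long as such a step exists with $s\ge1$. Altogether they divide $t$ by at most $d^{\epsilon/2}$ and $b$ by at most $d^{3\epsilon/2}$, so (\ref{range}) persists. The slopes remain bounded, since $s/t$ decreases geometrically.

If the resulting $s$ is bounded we are done. Otherwise some $E$ is not a graph, since else a further step would exist. We then split, which increases the number of tubes, and start again. By Lemma \ref{multi}(2) there are never more than $CA$ tubes, so this happens only finitely many times.
\end{proof}

\section{Reconstruction of the cycle}\label{7}
We now fix a nonprincipal ultrafilter on the indices, and understand all statements along it. On tubes of bounded width, a solution of the equation in Lemma \ref{trace}(2) is controlled by finitely many moments. Write $\|u\|_r$ for the norm of a functional on the sum of the Bergman spaces of the balls $|y-g_j(x)|<r$, taken in the moving frames.

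\begin{lem}\label{moments}
Consider a system with $t\to\infty$, $b\gg a$, and with $s$ and the number of tubes bounded. There is $\ell$ with the following property. Let $u_x(f)=T_x(Q'f)$, where $Q'$ is a moderate polynomial, and suppose $u_x(y^\alpha)\approx0$ for all $x$ and $|\alpha|\le\ell$. Then there is no $x'\in\square$ at which $\|u_{x'}\|_{3s}$ is both non-negligible and at least $e^{-o(t^2)}\sup_{x\in\frac12\cB}\|u_x\|_{5s/2}$.
\end{lem}
\begin{proof}
Consider a model and a family of parallel planes, parametrized by $y$. The maps $\dd F(x,y)\wedge:\Lambda^k\to\Lambda^{k+1}$, for all $x$ together, have as cokernel a coherent sheaf on $\bC^{k+1}$. It is supported on the special planes. By Lemma \ref{model}(3), compactness and semicontinuity, its length on the ball $|y|\le3s$ is bounded uniformly.

Choose distinct radii $r_1,\dots,r_n$ between $5s/2$ and $3s$, with $n$ larger than this bound times the number of tubes. Let $\Psi(x)=u_x\otimes\dots\otimes u_x$, with norm $\prod_i\|u_x\|_{r_i}$. Suppose $x'$ exists. If $\kappa\to0$ slowly enough, the maximum of $\|\Psi(x)\|e^{-\kappa|x-x'|^2}$ on $\frac12\cB$ is attained at a point $x_1$ with $|x_1-x'|=o(t)$. Each factor of $\|\Psi(x_1)\|$ is non-negligible.

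Divide $\Psi$ by $\|\Psi(x_1)\|$ and by the exponential of a holomorphic linear function. We obtain $\|\Psi(x)\|\le e^{\kappa|x-x_1|^2}$, with equality at $x_1$. In the limit, the moving frame differs from the frame at $x_1$ by a unipotent matrix $J$, polynomial in $\bar x-\bar x_1$. The limit of $J\Psi$ is bounded and polyanalytic, hence constant. So the limit of $\Psi$ is both holomorphic and antiholomorphic, and is constant too. Therefore, in each of the $n$ norms, $u_x$ is proportional to $u_{x_1}$ up to a relative error $o(1)$ when $|x-x_1|$ is bounded.

Pass to the models at the points $(x_1,g_j(x_1))$. Choose $r_i$ so that no special plane lies on the corresponding spheres. By Lemma \ref{trace}(2), the unit vector $u_{x_1}/\|u_{x_1}\|_{r_i}$ annihilates, up to $o(1)$, the images of the maps $\dd F(x,\cdot)\wedge$ for any finite set of $x$.

A holomorphic matrix that is surjective along a sphere acts on the Bergman space of the ball with closed range of finite codimension, by the Fredholm theory of Toeplitz operators. Our unit vector therefore converges in norm to a nonzero sum of derivatives of point masses. Their number and orders are bounded.

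Take as origin the centre of a tube on which the limit is nonzero. Some polynomial of bounded degree has nonzero value on the part of the limit that lies at bounded distance. Let $y_1,y_2,\dots$ be the centres of the remaining tubes, ordered by increasing $|y_i|$. Multiply the polynomial successively by $(1-\langle y,y_i\rangle/|y_i|^2)^{n_i}$, with $n_i$ larger than the degree reached so far. The product tends to zero on all these tubes, and its limit at bounded distance is unchanged. Its degree is at most a constant $\ell$, and $u_{x_1}$ is not negligible on it. This is a contradiction.
\end{proof}

If $|F|\le c$ on a $k$-dimensional cycle $Z\subset\bP$, we write $[Z]$ for the class of the topological cycle $\pi(Z)$ in $X$. We say that effective cycles $Z_j$ {\em carry $\gamma$ with error $\delta$} if $\delta=\max_j\sup_{Z_j}|F|\le c$ and $\gamma$ is a rational combination of $h^k$ and the $[Z_j]$. We shall use Section \ref{5} in two situations.

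\smallskip
(I) The data $\Gamma$, $\varrho$, $\Phi$ are those of Proposition \ref{bounded}, and $a=d^{1-15\epsilon}$.

\smallskip
(II) Cycles of bounded total degree $\deg Z^0$, with sum $Z^0$, carry $\gamma$ with error $0<\delta\le\exp(-d^{1-15\epsilon})$. Put $a=\log(1/\delta)$ and $\varrho=\delta^{1/2}$. Let $\Gamma$ be the corresponding combination of the tubes of radius $\delta$ around their projections to $X$. Its coefficients are moderate, by Cramer's rule applied to the integers $n_p$. Choose coordinates with $\{x=0\}$ far from $Z^0$, and for unit covectors $\xi$ put
$$Q_\xi(x,y)=\prod_{y'\in Z^0_x}\xi\cdot(y-y').$$
The $Q_i$ are those given by the coordinate covectors. The weight $\Phi$ is (\ref{phi0}), with the maximum taken over all $Q_\xi$. The first paragraph of the proof of Proposition \ref{bounded} gives a system of tubes with $s$ bounded, and here we may take $b=cda$.

\begin{prop}\label{cycle}
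In both situations, subvarieties of bounded total degree carry $\gamma$ with negligible error. In situation (II) their total degree is at most $\deg Z^0$.
\end{prop}
\begin{proof}
{\em Step 1: $T$ has finite rank.} By Lemma \ref{trace}(1), the moments $T_x(y^\alpha)$ are polynomials in $x$. Linear algebra gives, for each $i$, a form $Q'_i(x,y_i)$ of norm one and bounded degree such that $u=Q'_iT$ has negligible moments of order at most $\ell$. We claim that $u_x(f)\approx0$ for all $x$ and all moderate holomorphic $f$ on the fibre of $U(\varrho^\kappa)$, where $\frac12\le\kappa<1$.

This fibre is a product of lemniscates. By Hermite's interpolation formula, $f$ is approximated on a smaller such fibre, within $\varrho^{cn}e^{Ca}$, by a polynomial of degree $n$ with coefficients at most $\varrho^{-Cn}e^{Ca}$.

In situation (I), we choose $Q_i'$ and apply Lemma \ref{moments} at the larger scale $a'=d^{1-10\epsilon}$. Since $a'=o(t^2)$, the functional $u$ is $a'$-negligible over $\square$. Its moments of order $n\le a'/\log d$ are polynomials of degree $O(n)$, up to $a'$-negligible errors. Extrapolation from $\square$ costs a factor $d^{Cn}$, so they are $a'$-negligible everywhere. For $n$ of order $a'/\log d$, the error $\varrho^{cn}$ is $a$-negligible. The claim follows.

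In situation (II), it is enough to show that each moment of fixed order is negligible. Interpolate at the roots of the $Q_i$. For each fixed $n$, the norms in Lemma \ref{moments} are then comparable to $\max_{|\alpha|\le n}|u_x(y^\alpha)|$, up to a power of $d$ and an error $\delta^{cn-C}$. The same holds for the suprema of these moments over $\square$ and over $\frac12\cB$. If one moment were non-negligible, a large $n$ and a maximum point of the moments in $\square$ would contradict Lemma \ref{moments}.

\smallskip
{\em Step 2: the variety $Z$.} Moderate sequences modulo negligible ones form an algebraically closed field $\bK$. It is the residue field of a henselian valuation ring of residue characteristic zero, so it lifts to a subfield of the moderate sequences. In this way a variety over $\bK$ gives a sequence of complex varieties of bounded degree.

The trace induces a $\bK[x]$-linear map $\bK[x,y]\to\bK[x]\otimes\Lambda^{k+1}V$ that kills the ideal of the $Q'_i$. Hence
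\begin{equation}\label{points}
T_x(f)=\sum_j\sum_\alpha\partial_y^\alpha f(x,y_j(x))\,\tau_{j,\alpha}(x),
\end{equation}
a finite sum with $y_j$ and $\tau_{j,\alpha}$ algebraic over $\bK(x)$.

Let $x$ be outside a suitable proper subvariety defined over $\bK$, and factor the $Q'_i(x,\cdot)$. A linear factor whose root lies outside some $U(\varrho^\kappa)$ is invertible on a smaller such set. By the other factors we can divide with remainder. So Step 1 shows that the points $y_j(x)$ lie in every $U(\varrho^\kappa)$, and that (\ref{points}) holds for all the functions $f$ of Step 1. The sheets $y_j$ thus form a variety $Z$ of pure dimension $k$, finite over $\bP^k$.

We shall use the following property of semialgebraic functions.
\begin{enumerate}
\item[$(\dagger)$] A semialgebraic function of bounded complexity on a ball of radius $c\sqrt d$ has derivative $o(1)$, relative to its own size, near most points.
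\end{enumerate}
At such a point a sheet converges to a plane in a model, and normalized algebraic coefficients converge to constants.

\smallskip
{\em Step 3: $F$ is negligible on $Z$.} Fix a sheet. Let $n$ be the largest order that occurs on it in (\ref{points}), and put $\sigma(\xi)=\sum_{|\alpha|=n}\xi^\alpha\tau_{j,\alpha}$. Apply parts (2) and (3) of Lemma \ref{trace} to the $n$-th and $(n+1)$-st powers of $\xi\cdot(y-y_j(x))$ respectively, multiplied by a polynomial that isolates the sheet. We get
$$\iota_{\dd F}\,\sigma(\xi)\approx0,\qquad \iota_{\xi\cdot \dd(y-y_j)}\,\sigma(\xi)=0.$$

Let $W$ be the space of vectors $w$, with entries algebraic over $\bK(x)$, such that $w(F)$ is negligible along the sheet. Write $W$ in the moving frame, where $w(F)=bF+\nabla_vF$. Then $(\dagger)$ and Lemma \ref{model}(2) give $\dim W\le k+1$.

By the first equation, every contraction of $\sigma(\xi)$ with $k$ covectors lies in $W$. So $\dim W=k+1$, and $\sigma(\xi)$ spans $\Lambda^{k+1}W$ for general $\xi$. By the second equation, every conormal covector annihilates $W$. Thus $W$ is the tangent space of the cone over $Z$, and $\sigma(\xi)=\sigma_0(\xi)\tau_j$ with $\sigma_0$ scalar.

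In particular $W$ contains the Euler field. So $F$ is negligible at the points of $Z$ over the complement of a proper subvariety $\{\Delta=0\}$. Every point of $Z$ is within $e^{-cn'a}$ of one where $|\Delta|\ge e^{-n'a}$, for all large fixed $n'$. As $\nabla F$ is bounded, $F$ is negligible on all of $Z$.

\smallskip
{\em Step 4: $T$ is a combination of traces.} Suppose $n\ge1$. Let $g_l$ be the restriction of $\partial_{y_l}F$ to the sheet. Choose $\xi$ so that the functions $A_l=\partial\sigma_0/\partial\xi_l$ are not all zero, and put $G=\sum A_lg_l$. Lemma \ref{trace}(2), applied to the $(n-1)$-st power of $\xi\cdot(y-y_j)$, shows that along the sheet
$$\partial G\approx\sum\beta_lg_l,$$
with algebraic $1$-forms $\beta_l$. Hence $\nabla G\approx\sum b_lg_l$, where $b_l=\beta_l-A_l\,\partial\log|z|^{2d-2}$. The derivative $\db b$ has size comparable to $|A|$, so $(\dagger)$ gives $|A|=o(|b|)$. But $\nabla G=O(|A|)$ when the $g_l$ are normalized to be bounded. Dividing by $|b|$, we obtain in the limit a linear relation among the $g_l$. This contradicts Lemma \ref{model}(1).

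So $n=0$. Lemma \ref{trace}(3) now shows that the coefficient of $\tau_j$ is constant. Therefore $T=\sum_ic_iT^{Z_i}$, where the $Z_i$ are the components of $Z$ and $c_i\in\bK$.

\smallskip
{\em Step 5: the $Z_i$ carry $\gamma$.} By Lemma \ref{peak} with $\Phi=0$, the form $u_p$ is cohomologous to $\cR(\alpha)$ with $\alpha$ holomorphic and moderate. Apply Lemma \ref{reduce} on $U(\varrho^{1/2})$. The form $\cR(\dd F\wedge\beta)$ has a logarithmic pole with residue $-\iota_\cE\beta$. So, with a fixed sign,
$$\pm\frac{n_p([Z_i])}{2\pi i}=\int_{\pi(Z_i)}\iota_\cE\beta\approx\int_{Z_i}\iota_\cE\beta=\int T^{Z_i}(\beta_k).$$
The middle step is Stokes' theorem, since $\pi$ moves $Z_i$ a negligible distance.

On the other hand $n_p(\gamma)\approx\int T(\beta_k)$. The region $|\Delta|<e^{-n'a}$ contributes at most $e^{(C-cn')a}$ to any of these integrals, for every $n'$. By Step 4, the vector $(n_p(\gamma))_p$ therefore differs negligibly from a linear combination of the vectors $(n_p([Z_i]))_p$.

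All these vectors have moderate integer entries. Take a maximal independent subset of the latter and append the former. The maximal minors of the resulting matrix are negligible integers, so they vanish. By Proposition \ref{local}(2), $\gamma$ is a rational combination of $h^k$ and the $[Z_i]$.

\smallskip
{\em Step 6: the degree in situation (II).} The bound on $\Lambda$ gives $T_x(Q_\xi^nf)=O(\delta^{cn-C})$ for every $n$ and every fixed moderate polynomial $f$. So $|Q_\xi|\le\delta^c$ on $Z$ for all $\xi$. Hence each sheet of $Z$ is within $\delta^{c'}$ of a sheet of $Z^0$.

If $\deg Z>\deg Z^0$, then over a positive fraction of the base two sheets of $Z$ differ by a vector $w$ that tends to zero but is not negligible. Taylor's formula gives $\sum w_lg_l=O(|w|^2)$. Dividing by $|w|$ and using $(\dagger)$, we contradict Lemma \ref{model}(1).
\end{proof}

\begin{thm}\label{algebraic}
Given $k,\eta,B$, there are $d_0$ and $e_0$ such that, for $d\geq d_0$, every class $\gamma$ as in Theorem \ref{main} is a rational combination of $h^k$ and of subvarieties of $X$ of total degree at most $e_0$.
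\end{thm}
\begin{proof}
Otherwise there is a sequence of counterexamples with $d_0,e_0\to\infty$. By Proposition \ref{cycle} in situation (I), cycles of total degree at most some constant $e_1$ carry $\gamma$ with error at most $\exp(-d^{1-15\epsilon})$.

For each index, the tuples of cycles of total degree at most $e_1$ that carry $\gamma$ form a compact set. Indeed Chow varieties are compact and $[Z]$ is locally constant. Choose a tuple with the least error $\delta$. If $\delta>0$ along the ultrafilter, we are in situation (II), and Proposition \ref{cycle} gives a tuple of total degree at most $e_1$ with error less than $\delta^2$. So $\delta=0$, and the cycles lie in $X$. This contradicts the choice of the sequence.
\end{proof}

\section{Numerical characterization of subvarieties}\label{8}
\begin{lem}\label{lattice}
Let $Z_j$ be distinct irreducible $k$-dimensional subvarieties, of bounded total degree, of a smooth hypersurface $X\subset\bP^{2k+1}$ of large degree $d$. Then:
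\begin{enumerate}
\item $(-1)^kZ_i\cdot Z_j=\delta_{ij}\,d^k\deg Z_j+O(d^{k-1})$;
\item if $\gamma=m_0h^k+\sum m_j[Z_j]$ is an integral class, all its coefficients are integers.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \cite[Proposition 6.1]{Ful}, $Z_i\cdot Z_j$ is the degree of $c(T_X)\cap s(Z_i\cap Z_j,Z_i\times Z_j)$. The Segre class does not depend on $X$, and its degrees are bounded because the $Z_j$ vary in a bounded family. Its $k$-dimensional part is $\delta_{ij}[Z_j]$. Now use $c(T_X)=(1+h)^{2k+2}/(1+dh)$.

(2) At a general point of $Z_j$, choose local coordinates $x_1,\dots,x_k,y_0,\dots,y_k$ in which $Z_j=\{y=0\}$ and $F=y_0$. For $d$ large there is a form $G$ of degree $d$ that vanishes on all the $Z_i$ and has $2$-jet $y_0^2+\sum_{i\geq1}x_iy_i$ at this point.

For small $t\ne0$, the hypersurface $G=tF$ is smooth and contains all the $Z_i$. After rescaling by $t$, it converges near the point to the quadric $y_0^2-y_0+\sum x_iy_i=0$. The vanishing sphere of this quadric is given by $y_0$ real and $x_i=\bar y_i$. It meets the plane $y=0$ transversally in one point.

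Transport the sphere to $X$ along the pencil. We get an integral class whose intersection number is $\pm1$ with $Z_j$, and $0$ with $h^k$ and with the other $Z_i$. Hence $m_j\in\bZ$. Then $m_0\in\bZ$ too, because $h^k$ is indivisible by Lefschetz' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{algebraic} and Lemma \ref{lattice}(2) give the decomposition of $\gamma$. By Lemma \ref{lattice}(1),
$$N(\gamma)=\big(1+O(1/d)\big)\,d^k\sum m_j^2\deg Z_j .$$
The sum is an integer that is at most $B+O(1/d)$. So it is at most $B$ for $d$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numerical}]
By Lemma \ref{lattice}(1), $N(\gamma)=ed^k+O(d^{k-1})$. Theorem \ref{main} gives a decomposition with $\sum m_j^2\deg Z_j=e$. Taking degrees, we get $m_0d+\sum m_j\deg Z_j=e$, so $m_0=0$ for $d$ large. Then $\sum m_j(m_j-1)\deg Z_j=0$, and every $m_j$ is $0$ or $1$.
\end{proof}

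\begin{rmk}
Uniform transversality is compatible with the presence of planes. We only indicate the construction, which is not used above. Choose forms $g_0(x),\dots,g_k(x)$ of degree $d-1$ with $\sum|g_i|^2$ bounded above and below on $\bP^k$. Then $\sqrt d\,\sum y_ig_i$ is bounded, and uniformly transverse near the plane $y=0$. Away from the plane one can run Donaldson's perturbation argument \cite{Don} with peak sections that contain a factor linear in $y$. The resulting hypersurface still contains the plane.
\end{rmk}

\end{document}
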